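\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ld}{{}^L}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\unr}{\mathrm{unr}}
\DeclareMathOperator{\Fr}{Fr}
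\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cInd}{c-Ind}

\title[Depth $0$ Fargues--Scholze parameters]{A short computation of non-singular depth $0$ Fargues--Scholze parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotner has shown that the Fargues--Scholze parameter of a non-singular depth $0$ cuspidal representation of any reductive group over a non-archimedean local field is the one given by DeBacker--Reeder and Kaletha. We give a short proof. Like the original, it rests on Feng's modular functoriality and Scholze's independence of $\ell$. Deligne--Lusztig theory for disconnected groups, lower bounds for Tate cohomology, and the Glauberman correspondence are replaced by the calculation of one multiplicity modulo $\ell$.
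\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main theorem}

Let $F$ be a non-archimedean local field with residue field $\F_q$ of characteristic $p$, and let $G$ be a connected reductive $F$-group. A non-singular depth $0$ cuspidal representation $\pi$ of $G(F)$ has two L-parameters. The first, $\rho^{\FS}(\pi)$, is defined geometrically in \cite{FS}. The second, $\rho^{\DR}(T,\theta)$, is written down in \cite{DR09}, \cite{Kal19}, \cite{Kal21} in terms of the torus-character pair $(T,\theta)$ from which $\pi$ is built. Our purpose is to give a short proof of the following theorem of Cotner \cite[Theorems 1.1.1 and 5.3.1]{Cot26}.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $k$ be $\ol\Q_\ell$ or $\ol\F_\ell$, where $\ell\neq p$. If $\pi$ is an irreducible non-singular depth $0$ cuspidal $k$-representation of $G(F)$ attached to the pair $(T,\theta)$, then $\rho^{\FS}(\pi)\sim\rho^{\DR}(T,\theta)$.
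\end{thm}

There is no hypothesis on $p$, on the characteristic of $F$, or on the ramification of $G$. The only earlier proof we know in this generality is that of \cite{Cot26}. For tamely ramified $G$, under a hypothesis on $p$, Cotner--Feng \cite{CF26} also treat positive depth. By geometric methods, the inertial parameters of all depth $0$ representations were computed by Eteve \cite{Ete23} for split groups in equal characteristic, and conditionally by Fu \cite{Fu26} for unramified groups. Tameness had been proved for quasi-split groups by Dat--Lanard \cite{DaL}, and Zhu \cite{Zhu25} has an analogue of Theorem~\ref{thm:intro} for his own correspondence.

\subsection{Congruences between L-parameters}

We keep the strategy of \cite{Cot26}, which is due to Cotner and Feng. If $\sigma$ is an automorphism of $G$ of prime order $\ell$, then Feng's theorem \cite{F24} relates the parameter of an $\ol\F_\ell$-representation of $G(F)$ to that of its Tate cohomology, a representation of $G^\sigma(F)$. Scholze's theorem \cite{Sch25} lets one combine such congruences for different primes. An unramified base change of large prime degree creates elements of large prime order in $T$, and conjugation by these elements leads from $G$ down to $T$. This determines the parameter on inertia, and the central character determines the rest.

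\subsection{The simplifications}

Most of \cite{Cot26} is spent on the finite group theory needed to carry out this plan. Four changes remove nearly all of that theory, and shorten the remaining argument.

\begin{enumerate}
\item We first replace $G$ by $G\rtimes (T/Z(G))$. From then on, every representation we meet is induced from an irreducible Deligne--Lusztig representation of a \emph{connected} group, extended across the center, and it stays irreducible modulo the primes we use. Lusztig series, Lusztig restriction, and their extensions to disconnected groups are not needed.
\item A simple module whose multiplicity in $V$ is prime to $\ell$ occurs in the Tate cohomology of $V$. We check from the formulas of \cite{DL76} that the relevant multiplicity is $\pm1$ modulo $\ell$ (Proposition~\ref{prop:finite}). This takes the place of \cite[\S\S 3--4]{Cot26}: there are no fields of definition to control, no banal primes, and no Glauberman correspondence.
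\item We use Feng's dual homomorphism only on a maximal torus, and we find its restriction to inertia by testing on the trivial representation (Lemma~\ref{lemma:psi}). Thus L-embeddings of twisted Levi subgroups, their transitivity, and their comparison with the dual homomorphism do not appear.
\item We base change only once, and we compare parameters on a single subgroup of inertia on which none of the congruences loses information. There is then no need to bound the orders of the intermediate parameters, or to repeat the argument with other primes.
\end{enumerate}

No result of \cite{Cot26} is used. The results of \cite{FS}, \cite{F24}, and \cite{Sch25} which we take as known are stated in \S\ref{ss:fs}.

\subsection{Outline of the paper}

Section~\ref{sec:finite} contains the calculation for finite groups, and \S\ref{sec:depth0} transfers it to $G(F)$. In \S\ref{sec:llc} we recall the two parametrizations and prove Theorem~\ref{thm:intro}.

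\subsection{Notation and conventions}

The letter $\ell$ denotes a prime other than $p$. For each such prime we fix an isomorphism $\CC\cong\ol\Q_\ell$, and a bar denotes reduction modulo the maximal ideal of $\ol\Z_\ell$. If $\sigma$ generates a group of order $\ell$ acting on an $\ol\F_\ell$-vector space $V$, we put
\[
\rT^0(V)=V^\sigma/(1+\sigma+\cdots+\sigma^{\ell-1})V.
\]
By Schur's lemma, an irreducible $\ol\F_\ell$-representation with $\sigma$-stable isomorphism class has a unique compatible action of $\langle\sigma\rangle$; see \cite[Proposition 6.1]{TV}.

We write $I\subset W_F$ for the inertia and Weil groups, and $\ld G=\wh G\rtimes W_F$, where $W_F$ preserves a pinning with Borel pair $(\wh B,\wh T)$. We view L-parameters both as homomorphisms and as cocycles, and $\sim$ means $\wh G$-conjugacy. For an $F$-torus $T$, we write $T(F)_0$ for the parahoric subgroup and $T(F)_{0+}$ for its pro-$p$ radical. The Kottwitz homomorphism gives
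\begin{equation}\label{eq:kottwitz}
T(F)/T(F)_0\cong (X_*(T)_I)^{W_F}.
\end{equation}

\section{Tate cohomology of Deligne--Lusztig representations}\label{sec:finite}

\subsection{Characters in general position}

Let $\sG$ be a connected reductive $\F_q$-group, $\sT$ a maximal $\F_q$-torus, and $\theta$ a complex character of $\sT(\F_q)$. Put $\Gamma=\sG(\F_q)$. Let $\sU$ be the unipotent radical of a Borel $\ol\F_q$-subgroup containing $\sT$, and set
\[
Y_{\sG}=\{g\in\sG : g^{-1}\Fr_q(g)\in\sU\},\qquad
R_{\sT}^{\sG}(\theta)=\sum_i(-1)^i\,\rH^i_c(Y_{\sG},\ol\Q_\ell)\otimes_{\sT(\F_q)}\theta .
\]
Let $\kappa_{\sG}(\theta)=\pm R_{\sT}^{\sG}(\theta)$, with the sign making the dimension positive. We use the following results of \cite[Theorems 3.2, 4.2, 6.8, 7.1, 8.3]{DL76}.

\begin{enumerate}[label=(DL\arabic*)]
\item\label{dl:fix} Write $L(f,Y)$ for the alternating trace on $\rH^*_c(Y)$ of a finite order automorphism $f$ of a variety $Y$. If $s$ and $u$ are the prime-to-$p$ part and the $p$-part of $f$, then $L(f,Y)=L(u,Y^s)$.
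\item\label{dl:char} Let $su\in\Gamma$ be a Jordan decomposition and $\mathsf C=Z_{\sG}(s)^\circ$. With $Q$ denoting Green functions,
\[
R_{\sT}^{\sG}(\theta)(su)=|\mathsf C(\F_q)|^{-1}\sum_{g\in\Gamma,\ s\in{}^g\sT}Q^{\mathsf C}_{{}^g\sT}(u)\cdot{}^g\theta(s).
\]
\item\label{dl:orth} $\langle R_{\sT}^{\sG}(\theta),R_{\sT'}^{\sG}(\theta')\rangle=\#\{g\in\Gamma/\sT(\F_q):{}^g(\sT,\theta)=(\sT',\theta')\}$.
\item\label{dl:dim} $\kappa_{\sG}(\theta)$ has dimension $|\Gamma|_{p'}/|\sT(\F_q)|$. Suppose $\theta$ is \emph{in general position}, i.e., has trivial stabilizer in $N_\Gamma(\sT)/\sT(\F_q)$. Then $\kappa_{\sG}(\theta)$ is irreducible, and it is cuspidal if $\sT$ is elliptic.
\end{enumerate}

The next lemma is known (compare \cite[\S 3]{Br90}). Its proof needs only the basic Brauer theory of \cite[Part III]{Ser77}.

\begin{lemma}\label{lemma:cover}
Suppose $\theta$ is in general position and of order prime to $\ell$. Then $\ol\kappa_{\sG}(\theta)$ is irreducible, and its projective cover has character
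$\Phi=\sum_\eta\kappa_{\sG}(\theta\eta)$,
where $\eta$ runs over the characters of $\sT(\F_q)$ of $\ell$-power order.
\end{lemma}

\begin{proof}
An element carrying $\theta\eta$ to $\theta\eta'$ fixes $\theta$. So by \ref{dl:orth} the $\kappa_{\sG}(\theta\eta)$ are irreducible and distinct. By \ref{dl:char}, they agree on $\ell$-regular elements, and their sum $\Phi$ vanishes on all other elements. By \ref{dl:dim}, the sum of their central idempotents is therefore
\[
\frac{1}{|\Gamma|_p\,|\sT(\F_q)|_{\ell'}}\sum_{g\ \ell\text{-regular}}\kappa_{\sG}(\theta)(g^{-1})\,g,
\]
which lies in $\ol\Z_\ell[\Gamma]$. Let $U$ be a composition factor of $\ol\kappa_{\sG}(\theta)$, of multiplicity $m$. The idempotent acts as the identity on $U$, so $U$ occurs in the reduction of no irreducible representation other than the $\kappa_{\sG}(\theta\eta)$. By Brauer reciprocity, the projective cover of $U$ has character $m\Phi$, and so $m\langle\Phi,U\rangle=1$. Here $\langle\Phi,U\rangle\in\Z$, because $U$ is the reduction of a virtual character. Hence $m=1$. A projective module is determined by its character, so $U$ is the only composition factor.
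\end{proof}

\subsection{A multiplicity modulo \texorpdfstring{$\ell$}{l}}\label{ss:mult}

Let a group $\langle\sigma\rangle$ of order $\ell$ act on $(\sG,\sT)$ in one of the following ways.
\begin{enumerate}[label=(\alph*)]
\item $\sigma$ is conjugation by an element $t\in\sT(\F_q)$ of order $\ell$. We put $\sH=Z_{\sG}(t)^\circ$ and $\sT_H=\sT$.
\item $(\sG,\sT)$ is the Weil restriction from $\F_{q^\ell}$ of the base change of a pair $(\sH,\sT_H)$ over $\F_q$ with $\ell\nmid|\sT_H(\F_q)|$, and $\sigma$ generates $\Gal(\F_{q^\ell}/\F_q)$.
\end{enumerate}
Character identities like those in the next proof are classical; see \cite{BM89} for (a) and \cite{Dig99} for (b). Fixed points on Deligne--Lusztig varieties are used to study Tate cohomology in \cite[\S 10]{F24}.

\begin{prop}\label{prop:finite}
Let $\theta$ be a $\sigma$-invariant character of $\sT(\F_q)$ of order prime to $\ell$, with restriction $\theta_H$ to $\sT_H(\F_q)$. If $\theta$ and $\theta_H$ are in general position for $\sG$ and $\sH$, then $\ol\kappa_{\sH}(\theta_H)$ is a subquotient of $\rT^0(\ol\kappa_{\sG}(\theta))$.
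\end{prop}

\begin{proof}
Put $\Delta=\sH(\F_q)$. Let $P$ be the projective cover of $\ol\kappa_{\sH}(\theta_H)$, with character $\Phi$ as in Lemma~\ref{lemma:cover}, and let $M=\Hom_\Delta(P,\ol\kappa_{\sG}(\theta))$. The exact functor $\Hom_\Delta(P,-)$ commutes with $\rT^0$, so we must show $\rT^0(M)\neq0$. Each Jordan block of $\sigma$ of size less than $\ell$ contributes to $\rT^0(M)$. It is thus enough to show that $\dim M=\langle\kappa_{\sG}(\theta)|_\Delta,\Phi\rangle$ is prime to $\ell$.

Let $\chi=\sum_\xi\chi_\xi\boxtimes\xi$ be any virtual character of $\Delta\times\langle\sigma\rangle$ extending $R_{\sT}^{\sG}(\theta)|_\Delta$, where $\xi$ runs over the characters of $\langle\sigma\rangle$. Each $\xi(\sigma)$ reduces to $1$, so
\begin{equation}\label{eq:cong}
\pm\dim M=\sum_\xi\langle\chi_\xi,\Phi\rangle\equiv\sum_\xi\langle\chi_\xi,\Phi\rangle\,\xi(\sigma)=\frac1{|\Delta|}\sum_{h\in\Delta}\chi(h\sigma)\Phi(h^{-1}).
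\end{equation}
We choose $\chi$ so that the right side is $\pm1$. Only $\ell$-regular $h$ contribute to it; fix such an $h$.

In case (a), take $\chi(h\sigma^i)=R_{\sT}^{\sG}(\theta)(ht^i)$. Let $s$ be the semisimple part of $h$. Both $s$ and $t$ are powers of $st$. So $Z_{\sG}(st)^\circ=Z_{\sH}(s)^\circ$, and ${}^g\sT$ contains $st$ if and only if it contains $s$ and lies in $\sH$. In that case ${}^g\theta(t)=1$, as $\theta$ has order prime to $\ell$. Applying \ref{dl:char} to $\sG$ and to $\sH$ now gives
\[
\chi(h\sigma)=\sum_{g\in\Delta\backslash\Gamma,\ {}^g\sT\subset\sH}R^{\sH}_{{}^g\sT}({}^g\theta)(h).
\]
By \ref{dl:orth} for $\sH$, the right side of \eqref{eq:cong} is, up to sign, the number of pairs $(g,\eta)$ with $g\in N_\Gamma(\sT)/\sT(\F_q)$, $\eta$ of $\ell$-power order, and ${}^g\theta=\theta\eta$. Comparing orders gives $\eta=1$, and then $g=1$.

In case (b), take $\sU$ to be the product of $\ell$ copies of the corresponding subgroup of $\sH$. Then $\sigma$ acts on $Y_{\sG}$ with fixed locus $Y_{\sH}$. This action defines $\chi$, and
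\[
\chi(h\sigma)=\frac1{|\sT(\F_q)|}\sum_{a\in\sT(\F_q)}\theta(a)^{-1}L\big(y\mapsto h\sigma(y)a,\ Y_{\sG}\big).
\]
Conjugating by right translation by $b\in\sT(\F_q)$ shows that the summand is unchanged when $a$ is multiplied by $\sigma(b)b^{-1}$. The order of $\sT(\F_q)$ is congruent modulo $\ell$ to that of its fixed subgroup $\sT_H(\F_q)$, so it is prime to $\ell$. Hence $\sT(\F_q)=\sT_H(\F_q)\times\{\sigma(b)b^{-1}\}$, and we may average over $a\in\sT_H(\F_q)$ instead. For such $a$, the map $f\colon y\mapsto hya$ commutes with $\sigma$ and has order prime to $\ell$. Writing $f=su$ as in \ref{dl:fix}, we get
\[
L(f\sigma,Y_{\sG})=L(u,Y_{\sG}^{s\sigma})=L(u,Y_{\sH}^s)=L(f,Y_{\sH}).
\]
Thus $\chi(h\sigma)=R_{\sT_H}^{\sH}(\theta_H)(h)$, and the right side of \eqref{eq:cong} is again $\pm1$.
\end{proof}

\section{Tate cohomology of depth 0 representations}\label{sec:depth0}

\subsection{Non-singular representations}\label{ss:pairs}

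We recall the construction of \cite[\S 3.4]{Kal19} and \cite[\S 3]{Kal21}. By a \emph{pair} $(T,\theta)$ in $G$ we mean an elliptic maximally unramified maximal $F$-torus $T$ and a character $\theta\colon T(F)/T(F)_{0+}\to k^\times$. Thus, if $S$ is the maximal unramified subtorus of $T$, then $S$ becomes a maximal split torus of $G$ over $F^{\unr}$, and $T=Z_G(S)$ lies in a Borel $F^{\unr}$-subgroup. The relative Weyl group over $F^{\unr}$ is $\Omega^I$, where $\Omega$ is the absolute Weyl group.

Let $F'/F$ be a finite unramified extension splitting $S$, and put $\theta_{F'}=\theta\circ\Nm_{F'/F}$. The pair is \emph{non-singular} if $\theta_{F'}\circ a^\vee$ is nontrivial on $\mathcal O_{F'}^\times$ for every root $a$ of $S_{F'}$ in $G_{F'}$.

The torus $T$ determines a vertex $x$ of the reduced building, whose stabilizer $G(F)_x$ contains $T(F)$. Let $G(F)_{x,0}$ be the parahoric subgroup and $\sG$ its connected reductive quotient. The special fiber $\sT$ of $S$ is an elliptic maximal torus of $\sG$. We have $T(F)\cap G(F)_{x,0}=T(F)_0$ and $T(F)_0/T(F)_{0+}=\sT(\F_q)$, so $\theta$ gives a character $\theta^\circ$ of $\sT(\F_q)$. Put
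\[
K_G=T(F)\,G(F)_{x,0}.
\]

Suppose that the pair is non-singular and $k=\ol\Q_\ell$. Conjugation by $t\in T(F)$ is trivial on $\sT$ and preserves $Y_{\sG}$. Letting $t$ act on $R_{\sT}^{\sG}(\theta^\circ)$ by this automorphism times $\theta(t)$ extends $\kappa_{\sG}(\theta^\circ)$ to a representation $\kappa_G(\theta)$ of $K_G$, on which $Z(G)(F)$ acts by $\theta$. Set
\[
\pi_G(\theta)=\cInd_{K_G}^{G(F)}\kappa_G(\theta).
\]
This is a finite direct sum of irreducible supercuspidal representations, which we say are \emph{attached to} $(T,\theta)$. If $k=\ol\F_\ell$, the representations attached to $(T,\theta)$ are the irreducible subquotients of the reductions of the $\pi_G(\wt\theta)$, for $\ol\Z_\ell^\times$-valued lifts $\wt\theta$ of $\theta$. As the pair varies, one obtains the non-singular depth $0$ cuspidal representations.\footnote{The induction of $\kappa_G(\theta)$ to $G(F)_x$ is, up to sign, the Deligne--Lusztig induction of $\theta$ to the disconnected reductive quotient at $x$; see \cite[Corollary 2.6.2, Remark 2.6.5]{Kal21}. So these are the representations and pairs of \cite[\S 5.1]{Cot26}.}

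\subsection{Good pairs}

\begin{defn}\label{def:good}
A pair $(T,\theta)$ in $G$ is \emph{good} if
\begin{enumerate}
\item the restriction of $\theta_{F'}$ to $T(F')_0$ has trivial stabilizer in $\Omega^I$, and
\item $T(F)=Z(G)(F)\,T(F)_0$.
\end{enumerate}
\end{defn}

Condition (1) does not depend on $F'$, since unramified norms are surjective on parahoric subgroups. It implies that the pair is non-singular and that $\theta^\circ$ is in general position. Condition (2) says that $K_G=Z(G)(F)\,G(F)_{x,0}$. The embedding in the next lemma is the one used for finite groups in \cite[\S 5]{DL76}.

\begin{lemma}\label{lemma:enlarge}
Let $(T,\theta)$ be a non-singular pair in $G$. Let $A=T/Z(G)$ act on $G$ by conjugation, and put
\[
G'=G\rtimes A,\qquad T'=T\times A,\qquad \theta'=\theta\boxtimes1.
\]
Then $G\to G'$ induces an isomorphism of adjoint groups, $Z(G')$ is a torus, and $(T',\theta')$ is a good pair in $G'$. If $k=\ol\Q_\ell$, then $\pi_{G'}(\theta')|_{G(F)}\cong\pi_G(\theta)$.
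\end{lemma}

\begin{proof}
The center of $G'$ is the antidiagonal copy of $T$ in $T\times A$. So $G'=G\cdot Z(G')$ and $T'=Z(G')\times A$. The fundamental coweights for a Borel $F^{\unr}$-subgroup containing $T$ form an $I$-stable basis of $X_*(A)$. Hence $X_*(A)_I$ is torsion-free. As $A$ is anisotropic, \eqref{eq:kottwitz} gives $A(F)=A(F)_0$, which proves (2).

Let $S'$ be the maximal unramified subtorus of $T'$, so that $X_*(S')=X_*(Z(G'))^I\oplus X_*(A)^I$. The sums over $I$-orbits of fundamental coweights form a basis of $X_*(A)^I$ dual to the simple relative roots. The relative roots therefore span a direct summand of $X^*(S')$. It follows that the split group over the residue field of $F'$ defined by $X^*(S')$ and the non-divisible relative roots has connected center. Its Weyl group is $\Omega^I$, and $\theta'_{F'}$ gives a non-singular character of its split torus, since the coroots factor through $T$. For a group with connected center, non-singular characters are in general position \cite[Proposition 5.16]{DL76}. This proves (1). (If $k=\ol\F_\ell$, apply this to the Teichm\"uller lift.)

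Finally, $G'(F)_{x,0}=G(F)_{x,0}\rtimes A(F)$ and $K_{G'}=K_G\rtimes A(F)$. The variety $Y_{\sG'}$ is the disjoint union of the translates $Y_{\sG}\cdot a$ for $a\in\sT'(\F_q)/\sT(\F_q)$, so $\kappa_{G'}(\theta')$ restricts to $\kappa_G(\theta)$. The last claim follows because $G'(F)=K_{G'}G(F)$ and $K_{G'}\cap G(F)=K_G$.
\end{proof}

\begin{lemma}\label{lemma:irred}
If $(T,\theta)$ is a good pair over $\ol\Q_\ell$, then $\pi_G(\theta)$ is irreducible. If $\theta$ has finite order prime to $\ell$, then its reduction $\ol\pi_G(\theta)=\cInd_{K_G}^{G(F)}\ol\kappa_G(\theta)$ is irreducible too.
\end{lemma}

\begin{proof}
Suppose $g\in G(F)_x$ fixes the class of $\kappa_{\sG}(\theta^\circ)$. By \ref{dl:orth}, it carries $(\sT,\theta^\circ)$ to a $\sG(\F_q)$-conjugate. Any two lifts of $\sT$ to a subtorus of the parahoric group scheme are conjugate under $G(F)_{x,0+}$; see \cite[\S 2.2]{DeB06}. After multiplying $g$ by an element of $G(F)_{x,0}$, we may thus assume that it normalizes $T$ and fixes $\theta^\circ$. Then $g\in T(F)$ by Definition~\ref{def:good}(1). So the stabilizer of $\kappa_{\sG}(\theta^\circ)$ in $G(F)_x$ is $K_G$.

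If $\theta$ has order prime to $\ell$, the irreducible representation $\ol\kappa_{\sG}(\theta^\circ)$ has the same stabilizer. Indeed, an element fixing it fixes the character $\Phi$ of Lemma~\ref{lemma:cover}. It therefore carries $(\sT,\theta^\circ)$ to a conjugate of some $(\sT,\theta^\circ\eta)$, and $\eta=1$ by comparing orders.

By Clifford theory, $\kappa_G(\theta)$ and $\ol\kappa_G(\theta)$ induce irreducibly to $G(F)_x$. An irreducible representation of $G(F)_x/G(F)_{x,0+}$ which is cuspidal on $\sG(\F_q)$ has irreducible compact induction to $G(F)$, by \cite[Proposition 6.6]{MP96} and \cite[\S 7]{Vig01}.
\end{proof}

\subsection{Descent to fixed subgroups}\label{ss:descent}

Let $\sigma$ be an $F$-automorphism of $(G,T)$ of order $\ell$, and let $\theta$ be a $\sigma$-invariant complex character of $T(F)$ of finite order prime to $\ell$. Put $H=G^\sigma$, $T_H=T^\sigma$, and $\theta_H=\theta|_{T_H(F)}$. We assume that we are in one of the following two cases, and that $(T,\theta)$ and $(T_H,\theta_H)$ are good pairs in $G$ and $H$.
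\begin{enumerate}[label=(\Alph*)]
\item $\sigma$ is conjugation by an element $t\in S(F)$ of order $\ell$, and $H$ is the centralizer of a subtorus of $S$.
\item $G=\Res_{E/F}H_E$ and $T=\Res_{E/F}(T_H)_E$, where $E/F$ is unramified of degree $\ell$ and $\sigma$ generates $\Gal(E/F)$. Moreover, $\ell\nmid|\sT_H(\F_q)|$ and $T(F)=T_H(F)\,T(F)_0$.
\end{enumerate}

\begin{prop}\label{prop:tate}
In cases \textup{(A)} and \textup{(B)}, $\ol\pi_H(\theta_H)$ is a subquotient of $\rT^0(\ol\pi_G(\theta))$.
\end{prop}

\begin{proof}
We have $G(F)_{x,0}\cap H(F)=H(F)_{x,0}$. In case (A) this holds because $H$ is a Levi subgroup over $F^{\unr}$ \cite[Lemma 4.1.1]{HR10}, and in case (B) by unramified descent. Since $K_G=T_H(F)G(F)_{x,0}$, we get $K_G\cap H(F)=K_H$.

The reductive quotients $\sH\subset\sG$ are as in case (a) or (b) of \S\ref{ss:mult}. For (a), note that a root is trivial on $t$ if and only if it is trivial on the reduction of $t$. In both cases $K_H$ is generated by $H(F)_{x,0}$ and $Z(G)(F)\cap H(F)$, and the latter group acts on $\kappa_G(\theta)$ and $\kappa_H(\theta_H)$ by the same character. So Proposition~\ref{prop:finite} shows that $\ol\kappa_H(\theta_H)$ is a $K_H$-subquotient of $\rT^0(\ol\kappa_G(\theta))$.

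We finish as in \cite[Proposition 3.3]{TV}. The functions in $\ol\pi_G(\theta)$ supported on $K_GH(F)$ form a direct summand for $H(F)\times\langle\sigma\rangle$. It is isomorphic to $\cInd_{K_H}^{H(F)}\ol\kappa_G(\theta)$, with $\sigma$ acting on the values. Compact induction is exact, so $\rT^0$ of this summand is $\cInd_{K_H}^{H(F)}\rT^0(\ol\kappa_G(\theta))$, which has $\ol\pi_H(\theta_H)$ as a subquotient.
\end{proof}

\section{The depth 0 Local Langlands Correspondence}\label{sec:llc}

\subsection{The DeBacker--Reeder parametrization}

Write $\ld\theta$ for the parameter of a character $\theta\colon T(F)\to k^\times$, with class field theory normalized as in \cite{FS}. It is functorial in $T$, and composing with a norm corresponds to restricting the parameter. Its class in $\rH^1(I,\wh T(k))$ is trivial if and only if $\theta$ is trivial on $T(F)_0$. This last fact is the dual of \eqref{eq:kottwitz}; see \cite[\S 3.3.1]{Hai14}.

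Let $(T,\theta)$ be a pair in $G$. A Borel $F^{\unr}$-subgroup $B\supset T$ identifies the dual of $T$ with $\wh T\subset\wh G$, equivariantly for $I$. Since $I$ preserves the positive roots, no element of $I$ sends a root to its negative. There are therefore canonical unramified $\chi$-data $(\chi_\lambda)$, trivial for asymmetric roots $\lambda$ and quadratic for symmetric ones. By \cite[\S 2.6]{LS87} they define an L-embedding, canonical up to conjugacy,
\begin{equation}\label{eq:ls}
\ld j\colon\ld T\to\ld G,\qquad t\rtimes w\mapsto t\,r(w)\,n(w)\rtimes w.
\end{equation}
Here $r(w)\in\wh T\cap\wh G_{\der}$, and $n(w)\in\wh G_{\der}$ is the Tits lift of the Weyl element by which the two actions of $w$ on $\wh T$ differ. By definition,
\[
\rho^{\DR}(T,\theta)=\ld j\circ\ld\theta.
\]
The elements $r(w)$ and $n(w)$ depend only on the root system with its Galois action. So in the setting of Lemma~\ref{lemma:enlarge}, the map $\ld G'\to\ld G$ carries $\rho^{\DR}(T',\theta')$ to $\rho^{\DR}(T,\theta)$.

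\begin{lemma}\label{lemma:j}
Up to conjugacy, $\ld j$ restricts to the inclusion $\wh T\rtimes I\subset\wh G\rtimes I$.
\end{lemma}

\begin{proof}
Let $w\in I$. Then $n(w)=1$. In \cite[\S\S 2.4--2.5]{LS87} one has $r=s_{\mathfrak p/\mathfrak q}\,r_{\mathfrak q}$, where $\mathfrak p$ is the gauge defined by $B$, and $\mathfrak q$ and $r_{\mathfrak q}$ are built as follows. Take one root $\lambda$ from each orbit of $W_F\times\{\pm1\}$, and let $W_+\subset W_\pm$ be the stabilizers of $\lambda$ and $\{\pm\lambda\}$. Choose representatives $w_i$ for $W_\pm\backslash W_F$, and write $w_iw=u_i w_{i'}$ with $u_i\in W_\pm$. The gauge $\mathfrak q$ declares the $w_i^{-1}\lambda$ positive. If every $u_i$ lies in $W_+$, the orbit contributes $\prod_i\chi_\lambda(u_i)^{w_i^{-1}\lambda}$ to $r_{\mathfrak q}(w)$.

Take for the $w_i$ the products $\gamma v$, where $\gamma\in I$ runs over representatives for $(W_\pm\cap I)\backslash I$ and $v$ over representatives for $W_\pm I\backslash W_F$. Then $u_i\in W_\pm\cap I=W_+\cap I$. So $w$ preserves $\mathfrak q$, and $r_{\mathfrak q}(w)=1$ because $\chi_\lambda$ is unramified. Finally, the product defining $s_{\mathfrak p/\mathfrak q}(w)$ is empty when $w$ preserves both gauges.
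\end{proof}

\begin{lemma}\label{lemma:bruhat}
Let $J\subset I$ be a closed subgroup and $c,c'\colon J\to\wh T(k)$ cocycles. Suppose $g\in\wh G(k)$ satisfies $g=c'(\gamma)\gamma(g)c(\gamma)^{-1}$ for all $\gamma\in J$, and let $g\in\wh B\omega\wh B$ with $\omega\in\Omega$. Then $\omega$ is fixed by $J$, and $[c']=\omega[c]$ in $\rH^1(J,\wh T(k))$. The same holds with the opposite Borel subgroup $\wh B^-$ in place of $\wh B$.
\end{lemma}

\begin{proof}
Let $\wh U$ be the unipotent radical of the Borel subgroup in question. The double coset $\wh Ug\wh U$ contains a unique element $n$ normalizing $\wh T$. The map $y\mapsto c'(\gamma)\gamma(y)c(\gamma)^{-1}$ preserves this double coset and the normalizer of $\wh T$, so it fixes $n$. Hence $J$ fixes $\omega$, and so also its Tits lift $\dot\omega$. Writing $n=t\dot\omega$, we get $c'(\gamma)=t\cdot\omega(c(\gamma))\cdot\gamma(t)^{-1}$.
\end{proof}

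\begin{lemma}\label{lemma:centralizer}
Let $(T,\theta)$ be a non-singular pair over $k$, and put $\varphi=\rho^{\DR}(T,\theta)$.
\begin{enumerate}
\item If the pair is good, then the centralizer of $\varphi(I)$ in $\wh G(k)$ lies in $\wh T(k)$.
\item The image of $\varphi$ normalizes no proper parabolic subgroup of $\wh G$. In particular, $\varphi$ is semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ld j$ as in Lemma~\ref{lemma:j}. For (1), let $g\in\wh B\omega\wh B$ centralize $\varphi(I)$. By Lemma~\ref{lemma:bruhat}, $\omega$ lies in $\Omega^I$ and fixes the class of $\ld\theta|_I$. Now $\omega$ is an $F'$-automorphism of $T$, so it fixes $\theta_{F'}$ on $T(F')_0$. Thus $\omega=1$ and $g\in\wh B$. Likewise $g\in\wh B^-$.

For (2), we may assume by Lemma~\ref{lemma:enlarge} that the pair is good. Let $P$ be a parabolic subgroup normalized by $\varphi(W_F)$. By the Bruhat decomposition, $P=uP'u^{-1}$ for a unique parabolic subgroup $P'\supset\wh T$ and a unique $u\in\wh B$ lying in the unipotent radical of the opposite of $P'$. Since $\varphi(I)$ normalizes $\wh B$, $\wh T$, and $P$, it centralizes $u$. By (1), $u=1$, so $P\supset\wh T$. The sum of the roots of $P$ is then a $W_F$-fixed element of the coroot lattice in $X_*(T)$. It vanishes because $T$ is elliptic, and so $P=\wh G$.
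\end{proof}

\subsection{The Fargues--Scholze parametrization}\label{ss:fs}

We use the following properties of $\rho^{\FS}$.

\begin{enumerate}[label=(FS\arabic*)]
\item\label{fs:basic} It agrees with $\theta\mapsto\ld\theta$ for tori, and it is compatible with twisting and with central characters. If $G\to G'$ induces an isomorphism of adjoint groups and $\pi$ is a constituent of $\pi'|_{G(F)}$, then $\ld G'\to\ld G$ carries $\rho^{\FS}(\pi')$ to $\rho^{\FS}(\pi)$ \cite[Theorem I.9.6]{FS}.
\item\label{fs:indep} For a complex representation $\pi$, the locally constant cocycle $\rho^{\FS}(\pi)\colon W_F\to\wh G(\CC)$ is independent, up to conjugacy, of $\ell$ and of the isomorphism $\CC\cong\ol\Q_\ell$ \cite[Theorem 1.1]{Sch25}.
\item\label{fs:red} Excursion operators are defined over $\Z_\ell[\sqrt q]$ \cite[\S IX.5]{FS}. So if $\ol\pi$ is an irreducible subquotient of the reduction of a lattice in $\pi$, then every $\wh G$-invariant function on a power of $\ld G$ over $\Z_\ell$ takes integral values on $\rho^{\FS}(\pi)$, and these reduce to its values on $\rho^{\FS}(\ol\pi)$. Also, the Frobenius twist $\Pi^{(\ell)}$ of an irreducible $\ol\F_\ell$-representation satisfies $\rho^{\FS}(\Pi^{(\ell)})|_I\sim\Fr_\ell\circ\rho^{\FS}(\Pi)|_I$. (The choice of $\sqrt q$ has no effect on inertia.)
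\item\label{fs:triv} The parameter of the trivial $\ol\F_\ell$-representation restricts to the trivial class on $I$.
\end{enumerate}

The last property is well known; compare \cite[\S 4]{vdH24}. To see it, extend the trivial representation to the constant sheaf on $\mathrm{Bun}_G$. A stalk of its Hecke transform by a representation $V$ of $(\ld G)^n$ is the cohomology of the Satake sheaf of $V$. By geometric Satake, this is $V$ with $I^n$ acting through $(1\rtimes I)^n$. The excursion operators for elements of $I$ thus act by their values at the trivial cocycle.

\begin{thm}[Feng {\cite[Theorems 1.3.1 and 7.2.1, \S\S 6--7]{F24}}]\label{thm:feng}
Let $\sigma$ be an $F$-automorphism of $G$ of order $\ell$ such that $H=G^\sigma$ is connected. There is an L-homomorphism $\ld\psi\colon\ld H\to\ld G$ over $\ol\F_\ell$ with the following properties.
\begin{enumerate}
\item Let $(B,T)$ be a $\sigma$-stable Borel pair of $G_{\ol F}$, and $(B_H,T_H)$ its intersection with $H$. Up to conjugacy, $\ld\psi$ restricts to the map $\wh\nu\colon\wh T_H\to\wh T$ dual to the norm $\nu=\prod_{i=0}^{\ell-1}\sigma^i\colon T\to T_H$.
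\item If $\Pi$ is an irreducible smooth $\ol\F_\ell$-representation of $G(F)$ with $\sigma$-stable isomorphism class, and $\pi$ is an irreducible subquotient of $\rT^0(\Pi)$, then $\rho^{\FS}(\Pi^{(\ell)})$ is the semisimplification of $\ld\psi\circ\rho^{\FS}(\pi)$.
\end{enumerate}
\end{thm}

We refer to the 2026 revision of \cite{F24}, which puts no lower bound on $\ell$. Part (1) is the compatibility with constant terms of the Brauer functor, which is pullback along $\wh H\to\wh G$: it sends a representation with weights $\lambda$ to one with weights $\nu(\lambda)$. Finer descriptions of $\ld\psi$ in cases (A) and (B) are given in \cite[Proposition 4.4.1, \S A.3.2]{CF26}, but (1) is all we need.

Now let $J\subset I$ be a closed subgroup of pro-order prime to $\ell$. For a finite group $Q$ of order prime to $\ell$ acting on $\wh G$, every $\wh G$-orbit in a geometric fiber of the scheme of cocycles $Z^1(Q,\wh G)$ over $\Z_\ell$ is closed, and $Z^1(Q,\wh G)/\!/\wh G$ is finite \'etale over $\Z_\ell$ \cite[Appendix A]{DHKM}. Apply this to the finite quotients of $J$. It shows that semisimplifying a parameter does not change its class on $J$. It also gives a reduction bijection
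\begin{equation}\label{eq:red}
\rH^1(J,\wh G(\ol\Q_\ell))\xrightarrow{\ \sim\ }\rH^1(J,\wh G(\ol\F_\ell)),
\end{equation}
which in the setting of \ref{fs:red} sends $\rho^{\FS}(\pi)|_J$ to $\rho^{\FS}(\ol\pi)|_J$.

In cases (A) and (B) of \S\ref{ss:descent} there is a $\sigma$-stable Borel $F^{\unr}$-subgroup containing $T$. We use it to identify the dual tori, so that $\wh\nu$ is $I$-equivariant.

\begin{lemma}\label{lemma:psi}
In cases \textup{(A)} and \textup{(B)}, some conjugate of $\ld\psi$ restricts on $\wh H\rtimes J$ to $\wh\psi\rtimes\mathrm{id}$, where $\wh\psi\colon\wh H\to\wh G$ is $J$-equivariant and extends $\wh\nu$. In case \textup{(B)}, the induced map $\wh\psi_*$ on $\rH^1(J,-)$ is injective.
\end{lemma}

\begin{proof}
Conjugate so that $\ld\psi$ extends $\wh\nu$, and write $\ld\psi(1\rtimes\gamma)=z(\gamma)\rtimes\gamma$ for $\gamma\in J$. Since $\wh\nu$ is equivariant, $z(\gamma)$ centralizes its image. The map $\wh\nu$ is the $\ell$th power in case (A) and the diagonal in case (B). In both cases its image has centralizer $\wh T$, so $z$ is a cocycle in $\wh T$.

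Apply Theorem~\ref{thm:feng}(2) to the trivial representations of $G(F)$ and $H(F)$. By \ref{fs:triv}, it says that $z$ is trivial in $\rH^1(J,\wh G(\ol\F_\ell))$. By Lemma~\ref{lemma:bruhat}, $z$ is then trivial in $\rH^1(J,\wh T(\ol\F_\ell))$. After conjugating by an element of $\wh T$, we have $z=1$.

In case (B), $J$ preserves each factor of $\wh G=\wh H^\ell$. The first component of $\wh\psi$ is a $J$-equivariant endomorphism of $\wh H$ which is the identity on $\wh T_H$. By the isogeny theorem it is an automorphism, and injectivity follows.
\end{proof}

Say that a good pair $(T,\theta)$ in $G$ over $\CC$ is \emph{$J$-compatible} if $\rho^{\FS}(\pi_G(\theta))|_J\sim\rho^{\DR}(T,\theta)|_J$. By \ref{fs:indep}, this can be tested with any prime $\ell$.

\begin{prop}\label{prop:step}
In the setting of \S\ref{ss:descent}, let $J$ have pro-order prime to $\ell$. If $(T_H,\theta_H)$ is $J$-compatible in $H$, then $(T,\theta)$ is $J$-compatible in $G$. In case \textup{(B)} the converse holds too.
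\end{prop}

\begin{proof}
Let $\rho_G,\varphi_G\in\rH^1(J,\wh G(\ol\F_\ell))$ be the classes of $\rho^{\FS}(\ol\pi_G(\theta))$ and $\ld\ol\theta$; the first makes sense by Lemma~\ref{lemma:irred}. By \eqref{eq:red} and Lemma~\ref{lemma:j}, the pair $(T,\theta)$ is $J$-compatible if and only if $\rho_G=\varphi_G$. The same applies to $H$. We claim that
\[
\Fr_\ell(\rho_G)=\wh\psi_*(\rho_H),\qquad \Fr_\ell(\varphi_G)=\wh\psi_*(\varphi_H).
\]
The first equality follows from Proposition~\ref{prop:tate} and Theorem~\ref{thm:feng}(2). The second holds because $\wh\nu\circ\ld\ol\theta_H$ is the parameter of $\ol\theta_H\circ\nu=\ol\theta{}^{\,\ell}$, and $\Fr_\ell$ is the $\ell$th power map on $\wh T(\ol\F_\ell)$. The proposition follows, since $\Fr_\ell$ is bijective and $\wh\psi_*$ is injective in case (B).
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm:main}
Let $k$ be $\ol\Q_\ell$ or $\ol\F_\ell$, let $(T,\theta)$ be a non-singular pair in $G$ over $k$, and let $\pi$ be an irreducible $k$-representation attached to it. Then $\rho^{\FS}(\pi)\sim\rho^{\DR}(T,\theta)$.
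\end{thm}

We first construct the chain of subgroups along which Proposition~\ref{prop:step} will be applied.

\begin{lemma}\label{lemma:chain}
Let $\ell_0$ be a sufficiently large prime and $E/F$ the unramified extension of degree $\ell_0$. There is a chain of $E$-groups
\[
G_E=M_0\supsetneq M_1\supsetneq\cdots\supsetneq M_m=T_E\qquad(m\geq0)
\]
in which each $M_i$ is the centralizer of a subtorus of $S_E$, and $M_i=Z_{M_{i-1}}(t_i)$ for some $t_i\in S(E)$ of prime order $\ell_i>\ell_0$.
\end{lemma}

\begin{proof}
Only finitely many smooth closed subgroups $M$ of $G_{\ol F}$ contain $T$, since each is generated by $T$, some root groups, and some Weyl elements. Take $\ell_0$ larger than $6$, than $p$, and than the orders of $\pi_0(S\cap Z(M))$ and $Z((M^\circ)_{\der})(\ol F)$ for all such $M$ with $M^\circ$ reductive.

The prime-to-$p$ torsion of $S(E)$ is the finite group $\sT(\F_{q^{\ell_0}})$. List its elements of prime order greater than $\ell_0$ as $t_1,\dots,t_m$, and put $M_i=Z_{G_E}(t_1,\dots,t_i)$. This is a smooth group with reductive identity component. By the choice of $\ell_0$, the elements $t_1,\dots,t_i$ lie in the maximal subtorus $S_i$ of $S_E\cap Z(M_i)$. Hence $M_i=Z_{G_E}(S_i)$.

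Suppose $M_m\neq T_E$. As $M_m$ is quasi-split over $F^{\unr}$, the maximal subtorus $D$ of $S_E\cap(M_m)_{\der}$ is nontrivial. The prime-to-$p$ torsion of $D(E)$ has order $f(q^{\ell_0})$, where $f$ is the characteristic polynomial of Frobenius on $X_*(D)$. For some $e\geq1$, the $e$th cyclotomic polynomial divides $f$. Since $e\ell_0>6$, Zsigmondy's theorem \cite{Zs} gives a prime $\ell$ modulo which $q$ has order exactly $e\ell_0$. Then $\ell>\ell_0$ and $\ell\mid f(q^{\ell_0})$, so some $t_i$ lies in $D(E)$. This $t_i$ is central in $(M_m)_{\der}$, contrary to the choice of $\ell_0$. Thus $M_m=T_E$, and it remains only to discard repetitions from the chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: every good pair $(T,\theta)$ over $\CC$ is $I$-compatible.}
Twisting by an unramified character of $G(F)$ changes neither parameter on $I$. Since $T$ is elliptic, we may therefore assume that $\theta$ has finite order $n$. Let $Q$ be a finite quotient of $I$ through which both cocycles and the action on $\wh G$ factor. Let $d$ be the order of the image of $W_F$ in $\Aut(X_*(T))$. Choose a prime $\ell_0\equiv1\pmod{dn}$ which exceeds $p$, $|Q|$, and $|\sT(\F_q)|$, and to which Lemma~\ref{lemma:chain} applies. Put
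\[
J=\ker\Big(I\to\prod_{\ell\geq\ell_0}\Z_\ell(1)\Big).
\]
The pro-order of $J$ is prime to every $\ell\geq\ell_0$. Also $J$ surjects onto $Q$, so it suffices to prove $J$-compatibility.

With $E$ and $M_i$ as in Lemma~\ref{lemma:chain}, set
\[
G_i=\Res_{E/F}M_i,\qquad\wt T=\Res_{E/F}T_E,\qquad\theta_E=\theta\circ\Nm_{E/F}.
\]
The character $\theta_E$ of $\wt T(F)=T(E)$ is Galois-invariant and restricts to $\theta^{\ell_0}=\theta$ on $T(F)$. Its order is $n<\ell_0$.

We check that $(\wt T,\theta_E)$ is a good pair in each $G_i$. The groups $W_E$ and $W_F$ have the same image in $\Aut(X_*(T))$. So $\wt T$ is elliptic, and \eqref{eq:kottwitz} gives $T(E)=T(F)\,T(E)_0$. This proves Definition~\ref{def:good}(2). Over a large unramified extension $F'$, the group $G_0$, its torus, and the character become products of $\ell_0$ copies of $G$, $T$, and $\theta_{F'}$. This proves Definition~\ref{def:good}(1) for $G_0$, and hence for its subgroups $G_i$.

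The pair $(\wt T,\theta_E)$ is $J$-compatible in the torus $G_m=\wt T$, by \ref{fs:basic}. Case (A) of Proposition~\ref{prop:step}, for the primes $\ell_m,\dots,\ell_1$ in turn, shows that it is $J$-compatible in $G_{m-1},\dots,G_0$. The converse in case (B), for the prime $\ell_0$ and the subgroup $G\subset G_0$, shows that $(T,\theta)$ is $J$-compatible in $G$.

\medskip
\emph{Step 2: the theorem for $k=\ol\Q_\ell$.}
By Lemmas~\ref{lemma:enlarge} and \ref{lemma:irred} and \ref{fs:basic}, we may assume that the pair is good, that $Z=Z(G)$ is a torus, and that $\pi=\pi_G(\theta)$. Put $\rho=\rho^{\FS}(\pi)$ and $\varphi=\ld j\circ\ld\theta$. By Step 1, we may conjugate so that $\rho|_I=\varphi|_I$. For $w\in W_F$, the element $\rho(w)\varphi(w)^{-1}$ then centralizes $\varphi(I)$, so it lies in $\wh T$ by Lemma~\ref{lemma:centralizer}(1). Hence $\rho=\ld j\circ\ld\theta_1$ for a character $\theta_1$ of $T(F)$ which agrees with $\theta$ on $T(F)_0$.

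By \eqref{eq:ls}, the composite of $\ld j$ with $\ld G\to\ld Z$ is dual to the inclusion $Z\subset T$. So by \ref{fs:basic} the central character of $\pi$ is $\theta_1|_{Z(F)}$. It is also $\theta|_{Z(F)}$. Since $T(F)=Z(F)\,T(F)_0$, we conclude that $\theta_1=\theta$.

\medskip
\emph{Step 3: the theorem for $k=\ol\F_\ell$.}
For some lift $\wt\theta$ of $\theta$, necessarily non-singular, $\pi$ occurs in the reduction of an irreducible summand of $\pi_G(\wt\theta)$. By Step 2, this summand has parameter $\ld j\circ\ld\wt\theta$, which is integral and reduces to $\rho^{\DR}(T,\theta)$. By \ref{fs:red}, $\rho^{\FS}(\pi)$ is the semisimplification of $\rho^{\DR}(T,\theta)$. The latter is already semisimple by Lemma~\ref{lemma:centralizer}(2).
\end{proof}

\end{document}
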